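\documentclass{article}

\usepackage[letterpaper, portrait, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\route}{\mathsf{route}}
\newcommand{\tab}{\mathsf{table}}
\newcommand{\tim}{\mathsf{time}}
\newcommand{\hint}{\mathsf{hint}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
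\newcommand{\bZ}{\mathbb{Z}}

\title{Optimal Distance Labeling and Universal Communication\\ for Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the elements of any distributive lattice of size $n$ can be given
labels of $O(\log n\log\log n)$ bits, so that the exact distance between two
elements can be computed from their labels alone. We also prove that
$\Omega(\log n\log\log n)$ bits are necessary. Previously, Harms (ITCS 2020) gave
labels of size $O(k^2\log n)$ for deciding $\dist(x,y)\le k$, while Dilworth's
theorem gives $O(\log^2 n)$ for exact distances. For distances up to
$k=O(\log n)$ we obtain labels of the optimal size $O(\log n)$. Finally, we
improve the cost of Harms's universal SMP protocol for $\dist(x,y)\le k$ from
$O(k^2)$ to the optimal $O(k\log k)$.
\end{abstract}

\section{Introduction}

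In a distance labeling scheme \cite{GPPR04}, an encoder looks at a graph and
writes a short string on each vertex. A decoder, who knows which family the graph
came from but never sees the graph, must recover $\dist(x,y)$ from the strings on
$x$ and $y$. If the decoder did see the graph, then $\lceil\log n\rceil$ bits per
vertex would be enough. How much does its ignorance cost? Sometimes it costs
almost nothing: in a hypercube or a hypergrid, each vertex is labeled by its
coordinates and the decoder adds up the differences. For trees, on the other hand,
it raises the label size to $\Theta(\log^2 n)$ \cite{GPPR04}.

We answer this question for the cover graphs of \emph{distributive lattices}.
These graphs have coordinates too. By the theorems of Birkhoff and Dilworth, a
distributive lattice of size $n$ embeds isometrically in a grid with at most
$\log n$ dimensions and sides of length at most $n$, which gives labels of size
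$O(\log^2 n)$. The coordinates are very redundant, since only $n$ points of the
grid are used. The difficulty is that the decoder does not know which points these
are.

Distance labeling of distributive lattices was studied by Harms \cite{Har20} as an
application of his \emph{universal SMP} model of communication. In that model
Alice and Bob know the graph, hold one vertex each, and share randomness. Each
sends a single message to a referee, who has access to neither the graph nor the
randomness. Harms showed that $O(k^2)$ bits suffice to decide $\dist(x,y)\le k$ in
distributive lattices, and that $O(k\log k)$ bits suffice if the referee is shown
the randomness. By derandomizing the first protocol he obtained labels of size
$O(k^2\log n)$.

We improve both the labels and the protocol. Our main result is that a single
label of size $O(\log n\log\log n)$ works for every $k$ at once. It is natural to
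suspect that the factor $\log\log n$ is an artifact of the construction, but we
prove that it cannot be removed.

\subsection{Results}

A labeling scheme or protocol \emph{decides $k$-distance} if it determines whether
$\dist(x,y)\le k$. It \emph{computes $k$-distance} if it also outputs $\dist(x,y)$
whenever this is at most $k$. Computing exact distances is the case $k=n$.

\subparagraph*{Exact distances.} Distributive lattices lie strictly between
hypergrids and trees:

\begin{theorem}\label{thm:main}
The optimal size of a labeling scheme computing exact distances in distributive
lattices of size $n$ is $\Theta(\log n\log\log n)$.
\end{theorem}

\subparagraph*{Small distances.} For small $k$ the labels can be made shorter
still.

\begin{theorem}\label{thm:k}
For all $1\le k\le n$, distributive lattices of size $n$ have a labeling scheme
that computes (and so decides) $k$-distance with labels of size
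\[
  O\left(\log n\cdot\min\left\{\log\left(2+\frac{k}{\log n}\right),\ \log\log n\right\}\right).
\]
Every labeling scheme that computes $k$-distance on this family has labels of size
\[
  \Omega\left(\log n\cdot\log\left(2+\frac{\log k}{\log\log n}\right)\right).
\]
\end{theorem}

The optimal size for computing $k$-distance is therefore $\Theta(\log n)$ when
$k=O(\log n)$, and $\Theta(\log n\log\log n)$ when $k\ge 2^{(\log n)^\gamma}$ for a
constant $\gamma>0$. In the first range the factor $k^2$ of \cite{Har20}
disappears entirely. Our bounds do not match between the two ranges, and the lower
bound applies to computing $k$-distance rather than deciding it; see
Section~\ref{sec:discussion}.

\subparagraph*{Communication complexity.} Hiding the randomness from the referee
turns out to cost only a constant factor.

\begin{theorem}\label{thm:smp}
For all $k\ge1$ and $0<\epsilon\le 1/3$, there is a universal SMP protocol
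deciding $k$-distance on distributive lattices with one-sided error $\epsilon$ and
cost $O(k\log(k/\epsilon))$. This is optimal whenever
$k^2\le\epsilon\lfloor\log n\rfloor$.
\end{theorem}

The lower bound here is due to Sa\u{g}lam \cite{Sag18}. The protocol and the
labels for small $k$ are short applications of standard tools, and we present them
first, in Section~\ref{sec:small}. Sections~\ref{sec:upper} and~\ref{sec:lower}
prove the two halves of Theorem~\ref{thm:main}.

\subsection{Other Related Work}

\paragraph*{Graph labeling and sketching.} The study of universal SMP was
continued by Harms, Wild, and Zamaraev \cite{HWZ22} and by Esperet, Harms, and
Kupavskii \cite{EHK22}. They obtained $k$-distance protocols with cost independent
of $n$ for Cartesian products, planar graphs, and classes of bounded expansion.
Trees and cover graphs of distributive lattices are both examples of median
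graphs. Chepoi, Labourel, and Ratel \cite{CLR18} gave distance labels of size
$O(\log^3 n)$ for cube-free median graphs. Berg\'e, Ducoffe, and Habib
\cite{BDH24} gave a distance oracle for all median graphs with $O(\log^3 n)$ space
per vertex, in which a query may read the data of more than two vertices. Munro
and Sinnamon \cite{MS18} studied centralized data structures for distributive
lattices. We are not aware of any earlier distance labeling of distributive
lattices with size $o(\log^2 n)$, or of any $\omega(\log n)$ lower bound.

\paragraph*{Techniques.} Our protocol combines the hashing step of
\cite{HSZZ06,Har20} with the syndrome of a fixed error-correcting code, a familiar
tool for sketching Hamming distance (e.g.~\cite{PL07}). The labeling scheme samples
a hierarchy of subposets, in the manner of a skip list \cite{Pug90}. It also uses
two known devices: counting records in a random order, as in
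\cite{SA96,Coh97}, and naming an interval of integers by its element with the most
trailing zeros, as in \cite{SV88}. In the lower bound, the idea of treating a
tuple of labels as a single label for a larger problem comes from the lower bound
for trees of Gavoille, Peleg, P\'erennes, and Raz \cite{GPPR04}.

\subsection{Notation}

Logarithms are in base 2, $[k]=\{1,\dots,k\}$, and $\sd$ is symmetric difference.
The size of the lattice is always $n$, and distances are measured in its cover
graph. We write
\[
  N=\lceil\log n\rceil,\qquad \ell=\lceil\log N\rceil .
\]
When discussing labels we assume that $n$ exceeds a sufficiently large constant.
Decoders and referees may depend on $n$, $k$ and $\epsilon$, but not on the
lattice. As in \cite{Har20}, we do not restrict running times. The size of a
labeling scheme is the length of its longest label, and the cost of a protocol is
the length of its longest message.

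\section{Universal Communication and Small Distances}\label{sec:small}

\subsection{Preliminaries on Distributive Lattices}

An \emph{ideal} of a poset is a downward-closed subset. The \emph{width} of a
poset is the size of its largest antichain.

\begin{theorem}[Birkhoff \cite{Bir37}, Dilworth \cite{Dil50}]
Every finite distributive lattice is isomorphic to the set of ideals of a finite
poset, ordered by inclusion. Every finite poset of width $w$ can be partitioned
into $w$ chains.
\end{theorem}

So from now on the input is a poset $P$ with $n$ ideals, and the vertices are
ideals $X,Y$. Two ideals are adjacent when they differ in one element. One can
walk from $X$ down to $X\cap Y$ and then up to $Y$, one element at a time, so
\[
  \dist(X,Y)=|X\sd Y| .
\]
We have $|P|<n$, since distinct elements generate distinct nonempty ideals. Taking
maximal elements is a bijection from ideals to antichains, so $P$ has exactly $n$
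antichains. Subsets of antichains are antichains, so $P$ has width at most $N$.
Adding a new greatest element to a poset adds exactly one ideal and preserves
distances, so a poset with fewer than $n$ ideals can be padded to have exactly
$n$.

An ideal $X$ meets any chain $A\subseteq P$ in an initial segment. We call
$X_A=|X\cap A|$ the \emph{position} of $X$ on $A$. When $X,Y$ are understood, we
write $\cmp_A=\sgn(X_A-Y_A)\in\{-1,0,1\}$. For chains $B\subseteq A$,
\begin{equation}\label{eq:sub}
  X_B\ne Y_B\quad\Longrightarrow\quad\cmp_A=\cmp_B .
\end{equation}

\subsection{An Optimal Universal Protocol}

The $O(k\log k)$ protocol of \cite{Har20} compresses its messages with a random
linear map, which the referee has to know. We use a fixed map instead. The point
to check is that distant vertices are still rejected.

\begin{proof}[Proof of Theorem~\ref{thm:smp}]
Let $m$ be the least power of two with $m\ge3(k+1)^2/\epsilon$. For
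$S\subseteq\bF_m$ define
\[
  \sigma(S)=\Big(\sum_{a\in S}a^i\Big)_{i=0}^{4k+1},
\]
where $0^0=1$. Then $\sigma(S\sd S')=\sigma(S)+\sigma(S')$. By the Vandermonde
determinant, $\sigma(S)\ne0$ when $1\le|S|\le4k+2$. So $\sigma$ is injective on
sets of size at most $2k+1$. The protocol is:
\begin{enumerate}
\item Alice and Bob share a uniformly random function $f:P\to\bF_m$. For
$Z\subseteq P$, let $f_*(Z)$ be the set of field elements with an odd number of
preimages in $Z$.
\item Alice sends $\sigma(f_*(X))$ and Bob sends $\sigma(f_*(Y))$.
\item The referee accepts iff the sum of the messages equals $\sigma(B)$ for some
set $B$ with $|B|\le k$.
\end{enumerate}
The cost is $(4k+2)\log m=O(k\log(k/\epsilon))$. The sum of the messages is
$\sigma(f_*(X\sd Y))$, so the referee always accepts when $|X\sd Y|\le k$.

Suppose $|X\sd Y|>k$. Choose $T\subseteq X\sd Y$ of size $k+1$ and condition on
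the values of $f$ outside $T$. There is at most one set $V$ with $|V|\le2k+1$ and
$\sigma(V)=\sigma(f_*((X\sd Y)\setminus T))$. If the referee accepts because of
$B$, then $V$ exists and equals $f_*(T)\sd B$. If moreover $f$ is injective on
$T$, then $f_*(T)=f(T)$ is larger than $B$, so $f(T)$ meets $V$. Hence the referee
accepts with probability at most
\[
  \frac{1}{m}\left(\binom{k+1}{2}+(k+1)(2k+1)\right)<\epsilon .
\]

Sa\u{g}lam \cite{Sag18} proved that every $\epsilon$-error randomized two-party
protocol for $k$-Hamming Distance on $d$-bit strings has cost
$\Omega(k\log(k/\epsilon))$, provided $k^2\le\epsilon d$. The hypercube of
dimension $d=\lfloor\log n\rfloor$ is a distributive lattice, and Bob can play the
role of the referee, so this gives the lower bound.
\end{proof}

\subsection{Labels for Small Distances}

Derandomizing this protocol as in \cite{Har20} would give labels of size
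$O(k\log k\log n)$. We can do better by using the bound on the width.

\begin{proposition}\label{prop:small}
For $1\le k\le n$, distributive lattices have a labeling scheme of size
$O(N\log(2+k/N))$ that computes $k$-distance.
\end{proposition}
\begin{proof}
Partition $P$ into $N$ chains, some possibly empty. Let $x,y\in\bZ^N$ be the
vectors of positions of $X,Y$ on these chains, so that $\dist(X,Y)=\|x-y\|_1$. The
ball $\cB=\{\delta\in\bZ^N:\|\delta\|_1\le k\}$ satisfies
\[
  |\cB|\le2^N\binom{N+k}{N}\le\big(2e(1+k/N)\big)^N .
\]
Let $p$ be the least prime larger than $Nn^2|\cB|$. For $t\in\bF_p$ and
$v\in\bZ^N$ put $\phi_t(v)=\sum_i v_it^{i-1}\bmod p$.

Consider ideals $X,Y$ and $\delta\in\cB$ with $\delta\ne x-y$. The entries of
$x-y-\delta$ have absolute value at most $2n<p$, so $\phi_t(x-y-\delta)$ is a
nonzero polynomial in $t$, with fewer than $N$ roots. There are at most $n^2|\cB|$
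such polynomials, so some $t$ is a root of none of them. Label $X$ by
$(t,\phi_t(x))$. A vector $\delta\in\cB$ satisfies
$\phi_t(\delta)=\phi_t(x)-\phi_t(y)$ iff $\delta=x-y$. The decoder outputs
$\|\delta\|_1$ if there is such a $\delta$, and ``$>k$'' otherwise.
\end{proof}

\section{Exact Distance Labeling of Distributive Lattices}\label{sec:upper}

In this section we construct distance labels of size $O(N\ell)$. Since $P$ has few
antichains, a sparse random sample of $P$ has small width. Sampling repeatedly
gives a formula for the distance in terms of $O(N\ell)$ bits of \emph{remainders}
and the signs $\cmp_C$ of $O(N)$ chains $C$. The remaining task is to determine
these signs, without error, using only $O(\ell)$ bits per chain. We first show how
to test whether two positions are equal, and then how to compare them.

\subsection{Sampling the Poset}

Let $s_j=\ell^j$ for $0\le j\le3$, and $s_j=2^{j-3}\ell^3$ for $j\ge3$. Let $h$ be
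least such that $s_h>N$. Then $3<h\le\ell$ and $s_h\le2N$. Put $M_j=2^{s_{j+1}}$.

\begin{lemma}\label{lem:sample}
There are sets $P=P_0\supseteq P_1\supseteq\dots\supseteq P_h=\emptyset$ and, for
each $j<h$, a partition $\cC_j$ of $P_j$ into at most $N/s_j$ chains, with the
following property. Cut a chain $C\in\cC_j$, starting from the bottom, into
segments of $M_j$ consecutive elements, leaving fewer than $M_j$ elements at the
top. Then $C\cap P_{j+1}$ consists of exactly one element from each segment.
\end{lemma}
\begin{proof}
We maintain that $P_j$ has width at most $N/s_j$, which holds for $j=0$. Given
$P_j$, obtain $\cC_j$ from Dilworth's theorem. Form $P_{j+1}$ by choosing one
element from each segment, uniformly and independently. An antichain of size
$a>N/s_{j+1}$ meets each chain at most once, so it is contained in $P_{j+1}$ with
probability at most $M_j^{-a}<1/n$. There are only $n$ antichains, so some choice
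of $P_{j+1}$ has width at most $N/s_{j+1}$. Finally, $P_h$ has width less than 1,
so it is empty.
\end{proof}

Fix these sets and partitions. We call the members of $\cC_j$ the chains of
\emph{level} $j$, and we regard chains of different levels as different objects.
There are at most $2N$ of these chains in total, and at most $2N/\ell^3$ of them
have level at least 3. Each has a \emph{name} of $O(\ell)$ bits, consisting of its
level and its index within the level. For $C\in\cC_j$ define
\[
  C'=C\cap P_{j+1},\qquad e_C(X)=M_j+X_C-M_jX_{C'} .
\]
We call $e_C(X)$ a \emph{remainder} of $X$. Since $X_{C'}$ is $X_C/M_j$ rounded up
or down, we have $1\le e_C(X)<2M_j$. The number of bits needed for all the
remainders of $X$ is therefore at most
\begin{equation}\label{eq:remainders}
  \sum_{j<h}\frac{N}{s_j}(s_{j+1}+1)\le3N(\ell+1)+3Nh=O(N\ell).
\end{equation}

\begin{lemma}\label{lem:formula}
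For all ideals $X,Y$,
\[
  \dist(X,Y)=\sum_{j<h}M_0M_1\cdots M_{j-1}\sum_{C\in\cC_j}\cmp_C\cdot\big(e_C(X)-e_C(Y)\big).
\]
\end{lemma}
\begin{proof}
For $C\in\cC_j$ we have $X_C-Y_C=M_j(X_{C'}-Y_{C'})+e_C(X)-e_C(Y)$. Multiplying by
$\cmp_C$ and using \eqref{eq:sub},
\[
  |X_C-Y_C|=M_j|X_{C'}-Y_{C'}|+\cmp_C\cdot\big(e_C(X)-e_C(Y)\big).
\]
Let $d_j=|(X\sd Y)\cap P_j|$. The chains $C\in\cC_j$ partition $P_j$ and the
chains $C'$ partition $P_{j+1}$, so
\[
  d_j=M_jd_{j+1}+\sum_{C\in\cC_j}\cmp_C\cdot\big(e_C(X)-e_C(Y)\big).
\]
The lemma follows because $d_0=\dist(X,Y)$ and $d_h=0$.
\end{proof}

\subsection{Routes and Tables}

Our equality test will pass a question about a chain of level $j$ to a chain of
level $j+1$, then to one of level $j+2$, and so on. Naming all the chains along
the way could take $\Theta(\ell^2)$ bits, which is too many. So each ideal will
store tables of sequences of names, shared by all of its tests.

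\begin{definition}
Let $p\in C\in\cC_j$. The \emph{parent} of $p$ at level $j$ is the least
$z\in C'$ with $z\ge p$, if there is one. The infinite word $\route_j(p)$ consists
of the name of $C$ followed by $\route_{j+1}(z)$. If there is no parent, the name
of $C$ is followed by $\bot\bot\cdots$ instead.
\end{definition}

Each name counts as one letter. The routes from a given level have at most
$(N+1)^\lambda$ distinct prefixes of length $\lambda$. For an integer $r\ge1$, let
$\lambda(r)=\lfloor\log r\rfloor+1$ be its number of binary digits. The $r$-th word
in a table will have $\lambda(r)$ letters, so that pointing to it costs $O(1)$
bits per letter.

\begin{lemma}\label{lem:tables}
For all chains $D\in\cC_j$ with $j\ge3$, we can choose a positive integer
$\tim_D(z)$ for each $z\in D'$, and a list of words $\tab_D(X)=(u_1,\dots,u_R)$
with $|u_r|=\lambda(r)$ for each ideal $X$, so that the following hold. (The
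length $R\ge0$ depends on $D$ and $X$.)
\begin{enumerate}
\item Let $b,b'\in D$ with $b\in X$ and $b'\notin X$. Suppose $z$ minimizes
$\tim_D$ over the set $K=\{p\in D':b\le p\le b'\}$, and let $r=\tim_D(z)$. Then
$r\le R$ and $u_r$ is a prefix of $\route_{j+1}(z)$.
\item For each $X$, the tables of $X$ contain at most $400N$ letters in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Independently for each $D$ and each $\lambda\ge1$, choose a uniformly random order
on the words of length $\lambda$. We delete the elements of $D'$ in rounds
$r=1,2,\dots$ until none remain. A \emph{run} of round $r$ is a maximal nonempty
set of consecutive elements of $D'$, none of which was deleted in an earlier
round. In round $r$, each run does the following:
\begin{itemize}
\item Among the length-$\lambda(r)$ prefixes of the words $\route_{j+1}(z)$, for
$z$ in the run, it selects the one that is first in the random order.
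\item It deletes all of its elements whose routes have this prefix.
\end{itemize}
Let $\tim_D(z)$ be the round in which $z$ is deleted.

Say that $X$ \emph{touches} a run if $X$ contains every element of $D'$ below the
run and no element of $D'$ above it. Two runs of the same round have a deleted
element between them, so $X$ touches at most one run per round. If $X$ touches a
run, then it touches the run containing it in each earlier round. So $X$ touches a
run in exactly the rounds $1,\dots,R$, for some $R\ge0$, and these runs are
nested. Let $u_r$ be the word selected by the run that $X$ touches in round $r$.

For the first property, no element of $K$ is deleted before round $r$, so $K$ lies
within one run of that round. The elements of $D'$ below this run are below $b$,
and those above it are above $b'$. So $X$ touches the run. As $z$ is deleted in
round $r$, its route begins with $u_r$.

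For the second property, fix $X$ and $D$.

\begin{claim}
If $2^\lambda\ge\ell^2$ then $\bP[R\ge2^\lambda-1]\le2\cdot2^{-\lambda2^\lambda/12}$.
\end{claim}
\begin{proof}[Proof of claim]
Scan $D'\cap X$ from the top down, and scan $D'\setminus X$ from the bottom up.
For each scan, list the distinct length-$\lambda$ prefixes of the routes in order
of first appearance. Call a word a \emph{record} of a list if, in the random
order, it precedes all the words listed before it.

A run touched by $X$ consists of an initial part of each scan. So when
$\lambda(r)=\lambda$, the word $u_r$ is a record of one of the two lists. These
words are distinct, because a selected prefix does not occur in the later, nested
runs. There are $2^{\lambda-1}$ values of $r$ with $\lambda(r)=\lambda$. Thus if
$R\ge2^\lambda-1$, one of the lists has at least $a=2^{\lambda-2}$ records.

The $i$-th word of a list is a record with probability $1/i$, and these events are
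independent. Their probabilities sum to at most
$1+\lambda\ln(N+1)\le\lambda\ell$. By a union bound over sets of $a$ words, a
given list has at least $a$ records with probability at most
\[
  \frac{(\lambda\ell)^a}{a!}\le\left(\frac{e\lambda\ell}{a}\right)^a
  \le\left(4e\lambda2^{-\lambda/2}\right)^a\le2^{-\lambda a/3}.
\]
Here we used $\ell\le2^{\lambda/2}$, and that $\lambda\ge2\log\ell$ is large.
\end{proof}

Let $T_D$ be the number of letters in $\tab_D(X)$, and let $\kappa$ be the largest
integer with $R\ge2^\kappa-1$. Then $T_D\le(\kappa+1)2^{\kappa+1}$. This is at
most $\ell^3$ if $2^\kappa<\ell^2$, and at most $4\kappa2^\kappa$ otherwise. By
the claim,
\[
  \bE\big[2^{T_D/100}\big]\le2^{\ell^3/100}
  +\sum_{\lambda\,:\,2^\lambda\ge\ell^2}2\cdot2^{\lambda2^\lambda(1/25-1/12)}
  \le2^{\ell^3}.
\]
For fixed $X$, the variables $T_D$ are independent and there are at most
$2N/\ell^3$ of them. So $\bE[2^{\sum_DT_D/100}]\le2^{2N}$, and Markov's inequality
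gives $\bP[\sum_DT_D>400N]\le2^{-2N}$. By a union bound over the $n\le2^N$ ideals,
some choice of the orders satisfies the second property.
\end{proof}

Fix such tables. The \emph{base label} of $X$ consists of the numbers $|\cC_j|$,
the remainders of $X$, and the tables of $X$. By \eqref{eq:remainders} and
Lemma~\ref{lem:tables}, it has $O(N\ell)$ bits.

\subsection{Testing Equality on a Chain}

A \emph{gap} of a chain $A$ is a pair $b<b'$ of consecutive elements of $A$. An
ideal \emph{lies in} this gap if it contains $b$ but not $b'$. A \emph{marker} for
the gap is an element $z\in P$ with $b\le z\le b'$. Two ideals lying in the same
gap may disagree about its marker, but they agree about the markers of all other
gaps. This lets us replace a question about $A$ by a question about markers.

\begin{proposition}\label{prop:marker}
Take some gaps of a chain $A$, numbered $1,\dots,q$ from the bottom up, with
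markers $z_1,\dots,z_q$. For $\pi\in\{0,1\}$ let
$Z_\pi=\{z_t:t\not\equiv\pi\pmod 2\}$. Suppose $X$ and $Y$ lie in gaps $a$ and $c$
respectively, where $a\equiv c\equiv\pi\pmod2$. Then $a=c$ iff
$X\cap Z_\pi=Y\cap Z_\pi$.
\end{proposition}
\begin{proof}
An ideal lying in gap $a$ contains $z_t$ for all $t<a$ and omits $z_t$ for all
$t>a$. So $a$ determines its intersection with $Z_\pi$. If $a<c$ then $a<a+1<c$,
so the element $z_{a+1}\in Z_\pi$ belongs to $Y$ and not to $X$. The case $c<a$ is
symmetric.
\end{proof}

\begin{lemma}\label{lem:equality}
For every $D\in\cC_j$, every $B\subseteq D$, and every ideal $X$, there is a
string $\hint(B,X)$ of $O(\ell)$ bits such that the following holds. A decoder
that knows neither $P$ nor $B$ can decide whether $X_B=Y_B$, given $\hint(B,X)$
and $\hint(B,Y)$, the base labels of $X$ and $Y$, and the values $\cmp_{E'}$ for
all chains $E$ of level at least $j$.
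\end{lemma}
\begin{proof}
We describe a process in which $X$ writes a \emph{transcript}. We show that the
transcripts of $X$ and $Y$ answer the question, and then we compress them.

\subparagraph*{The process.} A \emph{state} is a triple $(i,A,u)$, where $u$ is a
nonempty word whose first letter names a chain $E\in\cC_i$, and $A\subseteq E$ is
a set such that $u$ is a prefix of $\route_i(p)$ for every $p\in A$. The initial
state is $(j,B,u)$, where $u$ is the name of $D$.

In the state $(i,A,u)$, call a gap $b<b'$ of $A$ \emph{long} if the set
$K=\{p\in E':b\le p\le b'\}$ is nonempty, and \emph{short} otherwise. For a long
gap, the parent of $b$ at level $i$ exists and belongs to $K$. We give each long
gap a marker $z\in K$ and a nonempty prefix $v$ of $\route_{i+1}(z)$, by the
following rules:
\begin{itemize}
\item[(a)] If $|u|\ge2$, then $z$ is the parent of $b$, and $v$ is $u$ without its
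first letter.
\item[(b)] If $|u|=1$ and $i<3$, then $z$ is the parent of $b$, and $v$ is the
prefix of length 1.
\item[(c)] If $|u|=1$ and $i\ge3$, then $z$ is the lowest element minimizing
$\tim_E$ over $K$, and $v$ is the prefix of length $\lambda(r)$, where
$r=\tim_E(z)$.
\end{itemize}
These choices depend on the state but not on $X$. The ideal $X$ now takes one of
three actions, and records in its transcript which one it took.
\begin{enumerate}
\item If $X_A=0$, it writes ``bottom'' and stops. If $X_A=|A|>0$, it writes
``top'' and stops.
\item Suppose $X$ lies in a short gap. All ideals in this gap have the same
position on $E'$. Their positions on $E$ form an interval of integers, since every
initial segment of $E$ is the intersection of $E$ with some ideal. So their
remainders $e_E$ form an interval $J\subseteq[1,2M_i)$. Let $\mu$ be the element
of $J$ divisible by the largest power of two. It is unique, because between two
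odd multiples of $2^\nu$ there is an even one. Then $X$ writes $\mu$ and stops.
\item Suppose $X$ lies in a long gap with word $v$. Number the long gaps with word
$v$ from the bottom up, and let $\pi$ be the parity of the number of the gap of
$X$. Form $Z_\pi$ from the markers of these gaps as in
Proposition~\ref{prop:marker}. Then $X$ writes $(v,\pi)$ and moves to the state
$(i+1,Z_\pi,v)$.
\end{enumerate}
No gap is long at level $h-1$, so the process stops within $h$ steps.

\begin{claim}
$X_B=Y_B$ iff the transcripts of $X$ and $Y$ are equal and, in case they end with
action~2 in a chain $E$, also $\cmp_{E'}=0$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose $X$ and $Y$ are in the same state $(i,A,u)$. What an ideal writes depends
only on the state and its position on $A$. So if they write different things then
$X_A\ne Y_A$. Suppose they write the same thing. With action~1, we have $X_A=Y_A$.
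With action~2, $X_A=Y_A$ implies $X_{E'}=Y_{E'}$. Conversely, two different short
gaps with the same position on $E'$ have disjoint intervals $J$, and so different
values of $\mu$; hence $X_{E'}=Y_{E'}$ implies $X_A=Y_A$. With action~3, they move
to the same state, and by Proposition~\ref{prop:marker} they agree on $A$ iff they
agree on $Z_\pi$. The claim follows by induction along the process.
\end{proof}

The name of the final chain $E$ can be read from the transcript and the name of
$D$, so the decoder can apply this test.

\subparagraph*{Compression.} The hint must let the decoder reconstruct the
transcript of $X$, with the help of the base label of $X$. It contains the name of
$D$, and $O(1)$ bits per step for the action, the parity, and the words ``top''
and ``bottom''. This takes $O(\ell+h)=O(\ell)$ bits. It remains to encode the
words $v$ and the number $\mu$.

Under rule (a), $v$ is determined by the previous word. Under rule (b), which
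applies at most three times, we write $v$ in $O(\ell)$ bits. Under rule (c),
Lemma~\ref{lem:tables} shows that $v$ is the $r$-th word of $\tab_E(X)$, so we
write only $r$, using a self-delimiting code of $2\lambda(r)$ bits. After such a
step at level $i$, rule (c) cannot apply again before level $i+\lambda(r)$. So the
values $\lambda(r)$, over all uses of rule (c) except the last, sum to at most
$h$. The last use has $r\le400N$, and so $\lambda(r)=O(\ell)$.

Finally, let $2^\nu$ be the largest power of two dividing $\mu$. The interval $J$
contains both $\mu$ and $e_E(X)$, and contains no multiple of $2^{\nu+1}$.
Therefore
\[
  \mu=2^{\nu+1}\left\lfloor e_E(X)/2^{\nu+1}\right\rfloor+2^\nu ,
\]
and it suffices to write $\nu$. Since $\nu\le s_{i+1}\le2N$, this takes $O(\ell)$
bits.
\end{proof}

\subsection{Comparing Positions on a Chain}

Let $C\in\cC_j$. If $X$ and $Y$ differ on $C'\cap D$ for some $D\in\cC_{j+1}$,
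then two applications of \eqref{eq:sub} give $\cmp_{C'}=\cmp_D$. We cannot afford
to store a hint for every $D$. The next lemma shows that each ideal can choose a
single $D$, without knowing the other ideal.

\begin{lemma}\label{lem:compare}
For every $C\in\cC_j$, each ideal can be given a tag of $O(\ell)$ bits such that
the following holds. A decoder that does not know $P$ can compute $\cmp_{C'}$ and
$\cmp_C$, given the tags and base labels of $X$ and $Y$, and the values
$\cmp_E,\cmp_{E'}$ for all chains $E$ of level greater than $j$.
\end{lemma}
\begin{proof}
It suffices to compute $\cmp_{C'}$. Indeed, $\cmp_C=\cmp_{C'}$ if this is nonzero,
and otherwise $\cmp_C=\sgn(e_C(X)-e_C(Y))$. If $C'$ is empty then the tag says so,
and $\cmp_{C'}=0$. So let $C'=\{c_1<\dots<c_m\}$ with $m\ge1$.

Each $D\in\cC_{j+1}$ partitions the positions $\{0,\dots,m\}$ into intervals, by
cutting between $t-1$ and $t$ whenever $c_t\in D$. Let $I_D(g)$ be the interval
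containing the position $g$. Two ideals agree on $C'\cap D$ iff their positions on
$C'$ belong to the same interval. Define the \emph{key} of $g$ as the
lexicographically least of the pairs
\[
  \big(\lfloor\log|I_D(g)|\rfloor,\ D\big),\qquad D\in\cC_{j+1},
\]
where chains are ordered by name.

\begin{claim}
If $g$ has key $(\nu,D)$, then at most $2N+1$ positions in $I_D(g)$ have this key.
\end{claim}
\begin{proof}[Proof of claim]
Let $t<m$ be such a position, and charge it to the chain $E\in\cC_{j+1}$
containing $c_{t+1}$. Then $t$ is the largest element of $I_E(t)$, and
$|I_E(t)|\ge2^\nu$ by the minimality of the key. So two positions charged to the
same $E$ differ by at least $2^\nu$. Since $|I_D(g)|<2^{\nu+1}$, each of the at
most $N$ chains $E$ is charged at most twice. The position $m$ adds at most one
more.
\end{proof}

The tag of $X$ consists of the key $(\nu,D)$ of $g=X_{C'}$, the rank of $g$ among
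the positions counted in the claim, and $\hint(C'\cap D,X)$. This takes $O(\ell)$
bits. The decoder has two cases.
\begin{enumerate}
\item The keys differ. Suppose the key $(\nu,D)$ of $X$ is the smaller one; the
other case is symmetric. Then $Y_{C'}\notin I_D(g)$, since otherwise the key of
$Y$ would be at most $(\nu,D)$. So $X$ and $Y$ differ on $C'\cap D$, and
$\cmp_{C'}=\cmp_D$.
\item Both keys are $(\nu,D)$. The decoder uses Lemma~\ref{lem:equality} to test
whether $X$ and $Y$ agree on $C'\cap D$. If they do not, then $\cmp_{C'}=\cmp_D$.
If they do, then their positions belong to the same interval and have the same
key, so comparing the two ranks gives $\cmp_{C'}$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:upper}
Distributive lattices of size $n$ have a labeling scheme of size
$O(\log n\log\log n)$ that computes exact distances.
\end{theorem}
\begin{proof}
The label of $X$ consists of its base label and its tags for the at most $2N$
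chains of $\cC_0,\dots,\cC_{h-1}$. It has $O(N\ell)$ bits. Using
Lemma~\ref{lem:compare}, the decoder computes $\cmp_{C'}$ and $\cmp_C$ for all
$C\in\cC_j$, for $j=h-1,h-2,\dots,0$ in turn. It then evaluates the formula of
Lemma~\ref{lem:formula}.
\end{proof}

Together with Proposition~\ref{prop:small}, this proves the upper bounds in
Theorems~\ref{thm:main} and~\ref{thm:k}.

\section{Lower Bound for Distributive Lattices}\label{sec:lower}

The remainders in Section~\ref{sec:upper} occupy about $\log n$ bits at each of
about $\log\log n$ levels. From one level to the next there are half as many
remainders, each twice as long. We now construct posets that force every labeling
scheme to pay $\Omega(\log n)$ bits at each of these scales.

Let $W$ be a power of two, to be chosen later, and let $A=16W^2$. For
$0\le i\le\log W$ put
\[
  d_i=W/2^i,\qquad m_i=A^{2^{i+1}-1},
\]
so that $m_i=Am_{i-1}^2$. Let $\cP_i$ be the family of disjoint unions of $d_i$
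posets, called \emph{parts}, each with at most $m_i$ ideals. Elements of different
parts are incomparable, and a part may be empty or disconnected. To add up the
costs of different scales, we consider labels that handle several posets at once.

\begin{definition}
An \emph{$r$-fold scheme} for $\cP_i$ is a finite set $\Lambda$ of labels and a
decoder $\Lambda\times\Lambda\to\bZ^r$ with the following property. For any
$P^1,\dots,P^r\in\cP_i$, each tuple $(X^1,\dots,X^r)$ of ideals of these posets
can be assigned a label in $\Lambda$, so that the decoder maps the labels of
$(X^t)_{t\in[r]}$ and $(Y^t)_{t\in[r]}$ to $(|X^t\sd Y^t|)_{t\in[r]}$. Let $g_i$
be the infimum of $\frac1r\log|\Lambda|$ over all $r\ge1$ and all $r$-fold schemes
for $\cP_i$.
\end{definition}

For the next two lemmas, fix $1\le i\le\log W$ and write $d=d_i$, $m=m_{i-1}$, and
$K=2d+1$. We pack $K$ members of $\cP_{i-1}$ into one member of $\cP_i$, and hide
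a matrix in the distances between them.

\begin{lemma}\label{lem:gadget}
For any $Q_0,\dots,Q_{2d}\in\cP_{i-1}$ and any $d\times d$ matrix $z$ with entries
in $\{0,\dots,m-1\}$, there is a poset $P\in\cP_i$ and, for each $a$, a map
$\psi_a$ from the ideals of $Q_a$ to the ideals of $P$, such that:
\begin{enumerate}
\item Each $\psi_a$ preserves distances.
\item For any choice of one ideal $X_a$ from each $Q_a$, the pairwise distances
between $\psi_0(X_0),\dots,\psi_{2d}(X_{2d})$ determine $z$, by a rule that
depends only on $d$ and $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Group the $2d$ parts of $Q_a$ in pairs, to form $d$ \emph{blocks}
$Q_{a,1},\dots,Q_{a,d}$. Each block has fewer than $2m$ elements and at most $m^2$
ideals. Index the entries $z_{a,v}$ by $d<a\le2d$ and $v\in[d]$. Give the block
$Q_{a,v}$ the \emph{height}
\[
  \eta_{a,v}=\begin{cases}
    a&\text{if $a\le d$ and $a\ne v$,}\\
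    am+z_{a,v}&\text{if $a>d$,}\\
    Km&\text{if $a=v$.}
  \end{cases}
\]
For fixed $v$ these $K$ heights are distinct. Heights in the first case are
smaller than those in the second, which are smaller than $Km$.

Let $U=4dm$. For each $v\in[d]$, construct a poset $R_v$ by stacking the blocks
$Q_{0,v},\dots,Q_{2d,v}$ in order of height, with filler chains between them.
Every element of a lower piece of the stack is less than every element of a higher
piece. Choose the lengths of the filler chains so that exactly $U\eta_{a,v}$
elements lie in the pieces below $Q_{a,v}$. This is possible because
$\eta_{0,v}=0$ and each block has fewer than $U$ elements.

There are at most $UKm$ filler elements, so the number of ideals of $R_v$ is at
most
\[
  UKm+Km^2=(4d+1)(2d+1)m^2\le16d^2m^2\le m_i .
\]
Hence the disjoint union $P$ of $R_1,\dots,R_d$ belongs to $\cP_i$. For an ideal
$X$ of $Q_a$, let $\psi_a(X)$ consist of $X$ together with all the pieces below
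$Q_{a,v}$ in $R_v$, for every $v$. The added set does not depend on $X$, so
$\psi_a$ preserves distances.

Let $a\ne b$. Within each $R_v$, one of $\psi_a(X_a)$ and $\psi_b(X_b)$ contains
the other. Their sizes in $R_v$ belong to $U\eta_{a,v}+[0,2m)$ and
$U\eta_{b,v}+[0,2m)$ respectively. So their distance differs by less than
$2dm=U/2$ from $U\cdot\delta(a,b)$, where
\[
  \delta(a,b)=\sum_{v\in[d]}|\eta_{a,v}-\eta_{b,v}| .
\]
Rounding therefore recovers $\delta(a,b)$. For $a>d$ and $v\in[d]$ we have
\[
  \delta(a,0)=\sum_u\eta_{a,u},\qquad
  \delta(a,v)=Km-\eta_{a,v}+\sum_{u\ne v}(\eta_{a,u}-v).
\]
Thus $\delta(a,0)-\delta(a,v)=2\eta_{a,v}+(d-1)v-Km$, which determines $z_{a,v}$.
\end{proof}

\begin{lemma}\label{lem:step}
$g_i\ge g_{i-1}+\frac16W\log A$.
\end{lemma}
\begin{proof}
Take an $r$-fold scheme for $\cP_i$ with label set $\Lambda$. Fix a sequence
$\mathbf z=(z^1,\dots,z^r)$ of matrices as in Lemma~\ref{lem:gadget}. We construct
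an $rK$-fold scheme for $\cP_{i-1}$. Given posets $Q^t_a\in\cP_{i-1}$ for
$t\in[r]$ and $0\le a\le2d$, it works as follows:
\begin{enumerate}
\item For each $t$, apply Lemma~\ref{lem:gadget} to $Q^t_0,\dots,Q^t_{2d}$ and
$z^t$, obtaining $P^t$ and maps $\psi^t_a$. Let $L$ be the labeling that the given
scheme assigns to $P^1,\dots,P^r$.
\item Label a tuple of ideals $(X^t_a)_{t,a}$ by $(L_0,\dots,L_{2d})\in\Lambda^K$,
where $L_a=L\big(\psi^1_a(X^1_a),\dots,\psi^r_a(X^r_a)\big)$.
\item To decode two labels, apply the given decoder to their $a$-th coordinates,
for each $a$.
\end{enumerate}
This returns all $rK$ distances, because the maps $\psi^t_a$ preserve distances.
Let $\Lambda_{\mathbf z}\subseteq\Lambda^K$ be the set of labels that the new
scheme uses, over all choices of posets and ideals. By the definition of
$g_{i-1}$, we have $|\Lambda_{\mathbf z}|\ge2^{rKg_{i-1}}$.

Now take a single label $(L_0,\dots,L_{2d})\in\Lambda_{\mathbf z}$ and apply the
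given decoder to all pairs $L_a,L_b$. By the second part of
Lemma~\ref{lem:gadget}, the results determine $\mathbf z$. So the sets
$\Lambda_{\mathbf z}$ are pairwise disjoint. There are $m^{d^2r}$ of them, and
therefore
\[
  |\Lambda|^K\ge m^{d^2r}\cdot2^{rKg_{i-1}} .
\]
Since $K\le3d$, this gives $\frac1r\log|\Lambda|\ge g_{i-1}+\frac d3\log m$. To
finish, recall that $d=W/2^i$ and $\log m=(2^i-1)\log A\ge2^{i-1}\log A$.
\end{proof}

\begin{theorem}\label{thm:lower}
For $1\le k\le n$, every labeling scheme that computes $k$-distance on
distributive lattices of size $n$ has size
$\Omega\big(\log n\cdot\log(2+\log k/\log\log n)\big)$.
\end{theorem}
\begin{proof}
Distinct vertices need distinct labels, so the size is $\Omega(\log n)$. We may
therefore assume that $\log k/\log\log n$ exceeds a sufficiently large constant.

Let $W$ be the largest power of two with $(16W^2)^{2W}\le n$. Then
$W\log A=\Theta(\log n)$ and $\log A=\Theta(\log\log n)$. Let $q$ be the largest
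integer with $2^q\le W$ and $A^{2^{q+1}}\le k$. Since $k\le n$,
\[
  2^q=\Theta\left(\min\left\{W,\frac{\log k}{\log A}\right\}\right)
     =\Theta\left(\frac{\log k}{\log\log n}\right).
\]
A poset in $\cP_q$ has at most $m_q^{d_q}\le A^{2W}\le n$ ideals, so it can be
padded to have exactly $n$. Before padding it has at most
$d_qm_q\le A^{2^{q+1}}\le k$ elements, so all distances between its original
ideals are at most $k$. Hence a scheme of size $b$ that computes $k$-distance
gives a 1-fold scheme for $\cP_q$ with fewer than $2^{b+1}$ labels. By
Lemma~\ref{lem:step} and $g_0\ge0$,
\[
  b+1\ge g_q\ge\frac q6\,W\log A
  =\Omega\left(\log n\cdot\log\frac{\log k}{\log\log n}\right). \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:k}. Taking $k=n$ gives the bound
$\Omega(\log n\log\log n)$, which completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}\label{sec:discussion}

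\subparagraph*{Intermediate distances.} As $k$ grows, the label size for computing
$k$-distance rises from $\Theta(\log n)$ to $\Theta(\log n\log\log n)$. We have
not determined exactly how it rises. For example, at $k=\log^2n$ the two bounds of
Theorem~\ref{thm:k} differ by a factor of $\log\log n$.
\begin{question}
Can $k$-distance be computed from labels of size $O(\log n)$ whenever $k$ is
polylogarithmic in $n$?
\end{question}

\subparagraph*{Deciding versus computing.} The proof of Theorem~\ref{thm:lower}
extracts many bits from each pair of labels, so it does not apply to a decoder
that answers only \emph{yes} or \emph{no}. For deciding $k$-distance we have
labels of size $O(\log n\log\log n)$ for every $k$, but no superlogarithmic lower
bound.
\begin{question}
Is there a constant $c$ such that, for all $n$ and $k$, labels of size $c\log n$
suffice to decide $k$-distance in distributive lattices?
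\end{question}

\subparagraph*{Randomization for large distances.} Theorem~\ref{thm:smp} settles
the universal SMP cost of deciding $k$-distance when the lattice is large compared
to $k$. For exact distances, Alice and Bob can send their labels, at cost
$O(\log n\log\log n)$. Our lower bound concerns deterministic labels, and we do
not know whether shared randomness can reduce this cost to $O(\log n)$.

\end{document}
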